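\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\def\sumint{\hbox{$\sum$}\!\!\!\!\!\!\int}

\begin{document}

\title{Four-loop Free Energy of a Hot Gluon Plasma\\
in Hard-thermal-loop Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the free energy of a hot gluon plasma at four loops in
hard-thermal-loop (HTL) perturbation theory, one order beyond the existing
result. All terms through sixth order in the coupling and the mass parameter
are kept, and to this accuracy one formula also gives every higher loop order.
We show that the HTL action has a local dimensional reduction. The only HTL
integral that must be evaluated is then a one-loop matching coefficient, and
the rest of the answer is fixed by known results for Yang-Mills theory,
including its recently completed $g^6$ term. The variational equation for the
mass parameter has complex solutions at three loops, and we show that at weak
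coupling this is not caused by the mass expansion. At four loops and
renormalization scale $2\pi T$, it has exactly one positive solution for every
value of the coupling.
\end{abstract}

\maketitle

The matter produced in heavy-ion collisions reaches temperatures of a few times
the deconfinement temperature $T_c$, where the QCD coupling $g$ is about 2.
Whether weak-coupling methods can describe such a plasma is best tested on the
free energy ${\cal F}$ of pure-glue QCD, which is known precisely from lattice
gauge theory \cite{lattice}.

The expansion of ${\cal F}$ in powers of $g$ converges poorly at these
temperatures. It was carried to order $g^5$ in Refs.~\cite{AZK,BN} and to order
$g^6\log g$ in Ref.~\cite{KLRS}. The $g^6$ term has a nonperturbative part from
the magnetic scale $g^2T$ \cite{Linde}, which has been determined on the
lattice \cite{magnetic}. Its last missing part, from the scale $T$, was
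recently calculated by two groups \cite{Helsinki,Granada}.

Hard-thermal-loop (HTL) perturbation theory reorganizes this series around a
gas of screened quasiparticles with an adjustable Debye mass $m_D$. Andersen,
Braaten, and Strickland proposed it as a gauge-invariant version of screened
perturbation theory \cite{KPP} and calculated the free energy at one loop
\cite{ABS}. The two-loop \cite{ABPS} and three-loop \cite{ASS,ASS2} results
were obtained in the mass expansion, in which $m_D/T$ is counted as order $g$,
through fifth order. Quarks and chemical potentials have been included at three
loops \cite{Haque}. Four loops have been reached in scalar field theory
\cite{AK}, but not in QCD, where the diagrams have nonlocal vertices and are
infrared divergent. Two questions were left open in Ref.~\cite{ASS}. The
three-loop correction is large, and the size of the next one was unknown. Also,
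the variational value of $m_D$ is complex at three loops, and it was suggested
that the mass expansion is responsible.

The closest earlier work on the second question is by Blaizot, Iancu, and
Rebhan \cite{BIR}. They added and subtracted a local mass term within the
three-dimensional effective theory for the static modes. They found that the
variational equation has no solution at three loops, but acquires one when the
four-loop logarithms are included. Their scheme leaves the nonstatic modes
undressed, and it differs from HTL perturbation theory already at two loops.

In this Letter, we derive the four-loop free energy in HTL perturbation theory
itself, through sixth order in the mass expansion. We apply the
effective-field-theory method of Ref.~\cite{BN} to the action that includes the
HTL term, after showing that its nonlocality is no obstacle. One matching
coefficient has to be calculated, and all the multiloop HTL integrals cancel.
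The same argument gives every higher loop order, and it reproduces the
three-loop result of Ref.~\cite{ASS}. We then return to the two open questions.

We begin with the euclidean action that defines HTL perturbation theory for the
gauge group $SU(N_c)$ in $d=3-2\epsilon$ spatial dimensions \cite{ABPS,ASS}:
\begin{equation}
S=S_{\rm YM}+M^2S_{\rm HTL}+\Delta S,\qquad
G^2=\delta\,g^2,\qquad M^2=(1-\delta)\,m_D^2 .
\label{action}
\end{equation}
The coupling in every term is $G$, and $D_\mu=\partial_\mu-iGA_\mu$. The term
$\Delta S$ contains the $\overline{\rm MS}$ counterterms of Yang-Mills theory
at the scale $\mu$, together with mass and vacuum counterterms. The last two
are $M^2$ and $M^4$ times power series in $G^2$. The HTL action \cite{HTL} can
be specified by its current \cite{BI}:
\begin{equation}
\frac{\delta S_{\rm HTL}}{\delta A_\mu}
=\delta_{\mu0}A_0-\langle y_\mu J\rangle,\qquad
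[\,y\cdot D,J\,]=\partial_0(y\cdot A).
\label{current}
\end{equation}
Here $y=(1,i{\bf v})$, the angular brackets denote an average over the unit
vector ${\bf v}$, and $y^2=0$. The $(n+1)$-loop thermodynamic potential
$\Omega_n$ is obtained by expanding the free energy through order $\delta^n$
and then setting $\delta=1$. We use the dimensionless variables
\begin{equation}
a=\frac{N_cg^2}{12\pi^2},\qquad m=\frac{m_D}{2\pi T},\qquad
h=\delta\,a,\qquad s=(1-\delta)\,m^2 ,
\end{equation}
so that $a=\alpha_s/\pi$ for $N_c=3$. To distinguish the mass expansion from
the $\delta$ expansion, we call the total power of $G$ and $M/T$ in a term its
{\it weight}, ignoring logarithms. Thus $h$ and $s$ have weight 2. We first
calculate the free energy of (\ref{action}) through weight 6 with $h$ and $s$
independent.

Dimensional reduction requires that the vertices can be expanded in the momenta
of soft static gluons. This is not evident from (\ref{current}). Solving for
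$J$ by iteration gives denominators $y\cdot K=K_0+i{\bf v}\cdot{\bf k}$, where
$K$ is a partial sum of the momenta at the vertex, and those with $K_0=0$ are
singular at ${\bf k}=0$. We now show that they cancel in every vertex. The
argument adapts the gauge transformation used by Efraty and Nair \cite{EN} to
periodic imaginary time.

Let ${\cal A}=-iG\,y\cdot A$ and $\partial_y=y\cdot\partial$. We construct a
static field $B$ and a periodic $U=e^\chi$, as formal power series in $A$, such
that
\begin{equation}
{\cal A}=U^{-1}BU+U^{-1}\partial_yU .
\label{UB}
\end{equation}
The terms of degree $r$ in (\ref{UB}) give $B_r+\partial_y\chi_r=C_r$. Here
$C_1={\cal A}$, and $C_r$ for $r>1$ is a polynomial in the terms of lower
degree in $B$, $\chi$, and $\partial_y\chi$. We take $B_r$ to be the
zero-frequency part of $C_r$. We set $\chi_r(K)=C_r(K)/(i\,y\cdot K)$ for
$K_0\neq0$ and $\chi_r(K)=0$ for $K_0=0$. Every denominator then satisfies
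$|y\cdot K|\geq2\pi T$. Differentiating (\ref{UB}) with respect to time and
using $\partial_0B=0$, we get
\begin{equation}
\partial_0{\cal A}=\partial_y(U^{-1}\partial_0U)+[{\cal A},U^{-1}\partial_0U].
\end{equation}
Hence $J=(i/G)\,U^{-1}\partial_0U$ solves (\ref{current}). At generic momenta
the iterative solution is unique, so this $J$ generates the usual HTL vertices.
At fixed Matsubara frequencies, they can therefore be expanded in any spatial
momenta that are small compared to $2\pi T$. If all the fields are static, then
$U=1$ and $J=0$. We recover the known fact \cite{static} that $S_{\rm HTL}$ is
then the mass term $\frac12\int A_0^aA_0^a$.

The modes with momenta of order $T$ can now be integrated out as in
Ref.~\cite{BN}. The HTL term preserves gauge invariance, spatial rotations, and
the discrete symmetries. The result is therefore electrostatic QCD (EQCD), with
a mass $m_E$, a gauge coupling $g_E$, quartic couplings $\lambda_E$, and higher
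operators. At tree level the only effect of $M$ is the mass term. Hard loops
can be expanded in $M^2/T^2$, and each power raises the weight by 2. Thus the
coefficient of the unit operator is a power series in $h$ and $s$. The
couplings $g_E^2$ and $\lambda_E$, whose one-loop terms are proportional to
$G^4$, first depend on $M$ at weight 6. The higher operators have the same
leading weights as for $M=0$, so they first affect the free energy at weight 7
\cite{KLRS}. We need $m_E^2$, $g_E^2$, and $\lambda_E$ only through weight 4.
The only loop correction among these that depends on $M$ is the $G^2M^2$ term
in $m_E^2$.

We calculate this term in background Feynman gauge. It has two sources. The
first is the normalization of the field. The kinetic term of $A_0$ is
multiplied by (see Eq.~(2.23) of Ref.~\cite{LSS})
\begin{equation}
Z_0=1-\frac{d^2-5d+28}{6}\,G^2N_cI_2,\qquad
I_2=\sumint\frac{1}{P^4}
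=\frac{1}{16\pi^2}\left[\frac1\epsilon+2L+{\cal O}(\epsilon)\right],
\label{Z0}
\end{equation}
where $L=\log(\mu/4\pi T)+\gamma$ and $\gamma$ is Euler's constant. The
sum-integral is over Matsubara frequencies and $d$-dimensional momenta.

The second source is the one-loop potential for a constant $A_0$. Let $\theta$
run over the eigenvalues of $-GA_0$ in the adjoint representation, so that
$\sum\theta^2=G^2N_cA_0^aA_0^a$, and let $\tilde P=(P_0+\theta,{\bf p})$. Since
$J=0$ in this background, linearizing (\ref{current}) gives the inverse gluon
propagator
\begin{equation}
\tilde P^2\delta_{\mu\nu}+M^2\left[\delta_{\mu0}\delta_{\nu0}
-P_0\left\langle\frac{y_\mu y_\nu}{y\cdot\tilde P}\right\rangle\right].
\end{equation}
The matrix in square brackets has unit trace, because $y^2=0$. The ghosts do
not depend on $M$. The term of order $M^2$ in the potential is therefore
\begin{equation}
\frac{M^2}{2}\sum_\theta\,\sumint\frac{1}{\tilde P^2}
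={\rm const}+\frac{M^2}{2}\,(3-d)\,G^2N_cI_2\,A_0^aA_0^a+{\cal O}(A_0^4),
\label{potential}
\end{equation}
where we used $\sumint P_0^2/P^6=(4-d)I_2/4$. Adding this to the tree-level
mass term and dividing by $Z_0$, we find that the $G^2M^2$ term in $m_E^2$ is
\begin{equation}
\frac{d^2-11d+46}{6}\,G^2N_cI_2\,M^2
=\left[\frac{11}{4\epsilon}+c+{\cal O}(\epsilon)\right]hM^2,\qquad
c=\frac{11}{2}L+\frac54 .
\label{c}
\end{equation}
The pole is removed by the mass counterterm $-11hM^2/(4\epsilon)$, which is the
one found in Ref.~\cite{ABPS}.

We define $x=m_E^2/(2\pi T)^2$ and $a_E=N_cg_E^2/(12\pi^2T)$. For $M=0$, their
known expansions through weight 4 are $x=h+ch^2$ and $a_E=h+(c-1)h^2$, with the
same constant $c$ \cite{BN,KLRS}. For general $M$, to the same accuracy, we
therefore have
\begin{equation}
x=X(1+ch),\qquad a_E=h+(c-1)h^2,\qquad X=s+h .
\label{matching}
\end{equation}

The free energy of EQCD, including the magnetic scale, is given by Eqs.~(3.1),
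(4.1), and (4.3) of Ref.~\cite{KLRS}. In units of
${\cal F}_{\rm ideal}=-(N_c^2-1)\pi^2T^4/45$, and through weight 6, it is
\begin{equation}
30x^{3/2}+\frac{135}{2}a_Ex\log x-\frac{405}{2}b\,a_E^2x^{1/2}
-1215a_E^3\left(\alpha_M\log x+2\alpha_G\log a_E\right)+\ldots,
\label{EQCD}
\end{equation}
where
\begin{gather}
b=\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\log2=4.08250,\nonumber\\
\alpha_M=\frac{43}{32}-\frac{491\pi^2}{6144}=0.555017,\qquad
\alpha_G=\frac{43}{96}-\frac{157\pi^2}{6144}=0.195715 .
\end{gather}
The dots in (\ref{EQCD}) stand for a linear combination of $a_Ex$,
$\lambda_Ex$, and $a_E^3$. Its coefficients contain all the poles in $\epsilon$
and the nonperturbative constant. These terms are power series in $h$ and $s$,
and this remains true when the ${\cal O}(\epsilon)$ parts of the EQCD
parameters are kept. Inserting (\ref{matching}) and adding the unit operator,
we obtain the free energy of (\ref{action}) through weight 6:
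\begin{equation}
\frac{{\cal F}(h,s)}{{\cal F}_{\rm ideal}}
={\cal P}(h,s)-2430\,\alpha_Gh^3\log h+\sum_{j=0}^3h^j\phi_j(X).
\label{Fhs}
\end{equation}
Here ${\cal P}$ is a polynomial of total degree 3, whose coefficients may have
poles in $\epsilon$, and
\begin{align}
\phi_0&=30X^{3/2},&
\phi_1&=\frac{135}{2}X\log X+45cX^{3/2},\nonumber\\
\phi_2&=-\frac{405}{2}bX^{1/2}+\frac{135}{2}(2c-1)X\log X,&
\phi_3&=-1215\,\alpha_M\log X .
\label{phi}
\end{align}
The hard vacuum diagrams with HTL insertions appear only in ${\cal P}$. So do
the vacuum counterterm and the higher terms of the mass counterterm.

For $s=0$, the action (\ref{action}) is that of Yang-Mills theory, whose free
energy through order $g^6$ is \cite{KLRS,Helsinki,Granada}
\begin{align}
\frac{{\cal F}_{\rm QCD}}{{\cal F}_{\rm ideal}}
={}&1-\frac{15}{4}a+30a^{3/2}+\left(\frac{135}{2}\log a+q_4\right)a^2
+\left(\frac{495}{2}\ell-799.1\right)a^{5/2}\nonumber\\
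&+\left[\left(\frac{1485}{2}\ell-1134.8\right)\log a+q_6\right]a^3 ,
\label{weak}
\end{align}
where $\ell=\log(\mu/2\pi T)$ and
\begin{equation}
q_4=237.2-\frac{165}{8}\ell,\qquad
q_6=q_c+2932.9\,\ell-\frac{1815}{16}\ell^2 .
\end{equation}
The constant $q_c$ is known for $N_c=3$. Ref.~\cite{Helsinki} gives
$q_c=-3591\pm17\pm250$, where the second error comes from the magnetic scale,
and Ref.~\cite{Granada} gives $-3846\pm515$. The logarithms and half-integer
powers in (\ref{weak}) are those of (\ref{Fhs}) at $X=h=a$. The remaining terms
determine
\begin{equation}
{\cal P}(a,0)=1-\frac{15}{4}a+q_4a^2+q_6a^3 .
\label{P0}
\end{equation}

We now expand in $\delta$. This amounts to expanding in $h$ at fixed $s$ and
applying powers of $s\,\partial/\partial s$ at $s=m^2$. Neither operation
changes the weight of a term, so (\ref{Fhs}) determines $\Omega_n$ through
weight 6. We treat its three parts in turn.

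A monomial in ${\cal P}$ becomes
\begin{equation}
h^js^k=\delta^j(1-\delta)^k\,a^jm^{2k},\qquad j+k\leq3 .
\end{equation}
This is a polynomial in $\delta$ of degree at most 3, so for $n\geq3$ the
truncation leaves it unchanged. At $\delta=1$, it vanishes unless $k=0$. Thus
${\cal P}$ contributes exactly (\ref{P0}). Its unknown coefficients cancel
together with their poles. Among them are the two-loop integrals of order
$g^2m_D^4$ and the three-loop integrals of order $g^4m_D^2T^2$.

The second part of (\ref{Fhs}) contains $\delta^3\log\delta$, which is how the
magnetic problem \cite{Linde} appears in HTL perturbation theory. In a strict
diagrammatic expansion, the magnetic contribution is scaleless and is set to
zero. The sum of the diagrams is then left with the infrared pole
$-1215\alpha_Ga^3{\cal F}_{\rm ideal}/(4\epsilon)$, which does not depend on
$m_D$. We define $\Omega_n$ for $n\geq3$ to include the magnetic contribution,
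which cancels this pole. Equivalently, we count $\delta^3\log\delta$ as order
$\delta^3$.

In the third part, $X=m^2+\delta(a-m^2)$, so each $\phi_j$ is replaced by its
Taylor polynomial of degree $n-j$. For every $n\geq3$, the thermodynamic
potential through weight 6 is therefore finite and equal to
\begin{align}
\frac{\Omega_n}{{\cal F}_{\rm ideal}}
={}&1-\frac{15}{4}a+q_4a^2+\left(q_6-2430\,\alpha_G\log a\right)a^3
\nonumber\\
&+\sum_{j=0}^3a^j\sum_{k=0}^{n-j}\frac{(a-m^2)^k}{k!}\,\phi_j^{(k)}(m^2).
\label{alln}
\end{align}
Setting $n=3$, we obtain our main result, the four-loop thermodynamic
potential:
\begin{align}
\frac{\Omega_3}{{\cal F}_{\rm ideal}}
={}&1-\frac{15}{8}m^3
+a\left[-\frac{15}{4}+\frac{135}{8}m-\frac{135}{4}m^2-\frac{45}{8}c\,m^3\right]
\nonumber\\
&+a^2\left[\frac{135}{8m}+135\log m+q_4+\frac{135}{4}(c-3b)\,m
-\frac{135}{2}(2c-1)\,m^2\right]\nonumber\\
&+a^3\left[-\frac{15}{8m^3}+\frac{135}{4m^2}+\frac{135(c-6b)}{8m}
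+\frac{135}{2}(2c-1)(1+2\log m)\right.\nonumber\\
&\qquad\quad\left.\vphantom{\frac11}
-2430\left(\alpha_M\log m+\alpha_G\log a\right)+q_6\right].
\label{four}
\end{align}
For $m^2=a$, which is the leading-order Debye mass, it reduces to the complete
expansion (\ref{weak}).

The method can be tested against the diagrammatic calculations at lower orders.
Through weight 5, ${\cal P}$ has degree 2, so the same cancellation occurs for
$n=2$. Dropping the terms of weight 6 in (\ref{Fhs}), we find
\begin{align}
\frac{\Omega_2}{{\cal F}_{\rm ideal}}
={}&1-\frac{15}{4}m^3
+a\left[-\frac{15}{4}+\frac{45}{2}m-\frac{135}{2}m^2-\frac{45}{2}c\,m^3\right]
\nonumber\\
&+a^2\left[\frac{45}{4m}+135\log m+q_4+\frac{135}{2}
+\frac{135}{2}(c-3b)\,m\right].
\label{three}
\end{align}
Since $\frac{45}{2}c=\frac{495}{4}(L+\frac{5}{22})$ and
$\frac{135}{2}(c-3b)=\frac{1485}{4}(L-\frac{79}{44}+\log2-\frac{\pi^2}{11})$,
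this agrees term by term with the three-loop result in Eq.~(6) of
Ref.~\cite{ASS}. For $n=1$, the functions $\phi_j$ give
$-15m^3+a\,(45m+135m^2\log m+45cm^3)$. These are exactly the terms of the
two-loop result \cite{ABPS} that are not analytic in $m^2$. Both comparisons
confirm the coefficient (\ref{c}).

To obtain the free energy from $\Omega_n$, we must choose $m$. The variational
choice solves the gap equation $\partial\Omega_n/\partial m^2=0$. When
(\ref{alln}) is differentiated, the sum over $k$ telescopes to
$(a-m^2)^{n-j}\phi_j^{(n-j+1)}(m^2)/(n-j)!$. The result is simplest in terms of
\begin{equation}
z=\frac1m-\frac ma ,
\end{equation}
which decreases from $+\infty$ to $-\infty$ as $m$ increases from 0 to
$\infty$. The derivatives of (\ref{three}) and (\ref{four}) are
\begin{align}
\frac{1}{{\cal F}_{\rm ideal}}\frac{\partial\Omega_2}{\partial m^2}
&=-\frac{45a^2}{8m}\left[z^2-(12+6cm)z+18b\right],
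\label{gap2}\\
\frac{1}{{\cal F}_{\rm ideal}}\frac{\partial\Omega_3}{\partial m^2}
&=\frac{45a^3}{16m^2}\,Q,
\label{gap3}
\end{align}
where
\begin{equation}
Q=z^3-12z^2+18b\,z-432\,\alpha_M+3mz\left[8(2c-1)-cz\right],
\label{Q}
\end{equation}
with $18b=73.48$ and $432\alpha_M=239.77$. The terms that do not involve $c$
come from EQCD alone, and they underlie the behavior found in Ref.~\cite{BIR}.

Consider three loops first. Let $a\to0$, with $\mu/T$ fixed and $m/\sqrt a$ in
any compact subset of $(0,\infty)$. The bracket in (\ref{gap2}) is at least
$18b-(6+3cm)^2$, which tends to $37.48$. The magnitude of (\ref{gap2}) thus
exceeds a constant times $a^{3/2}$. Terms of weight 6 and higher change it only
by order $a^2$, up to logarithms, so they cannot produce a zero. At weak
coupling, no higher truncation of the mass expansion gives a real three-loop
solution with $m_D$ of order $gT$. In this regime, the explanation suggested in
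Ref.~\cite{ASS} is ruled out.

At four loops, the potential (\ref{four}) has exactly one stationary point with
$m>0$, which is its absolute minimum, in each of the following cases:
\begin{equation}
{\rm (i)}\quad \tfrac12\leq c\leq3,\ \ a>0;\qquad\qquad
{\rm (ii)}\quad -3.2\leq c\leq4.5,\ \ 0<a\leq\tfrac1{16}.
\end{equation}
Case (i) includes $\mu=2\pi T$, for which $c=0.6124$. Case (ii) includes the
whole range $\pi T\leq\mu\leq4\pi T$. To prove this, we note that $1+3ca>0$ in
both cases. Since ${\cal F}_{\rm ideal}<0$, (\ref{four}) shows that
$\Omega_3\to+\infty$ as $m\to0$ and as $m\to\infty$, so a minimum exists. For
uniqueness, it suffices to show that $Q<0$ for $z\leq0$ and that $Q/z$ is
strictly increasing for $z>0$.

Let $z=-t\leq0$. In case (i), no term in (\ref{Q}) is positive, so
$Q\leq-432\alpha_M$. In case (ii), we have $m\leq\sqrt a+at\leq(4+t)/16$. The
last term in (\ref{Q}) is at most $mt(9.6t+177.6)$, so
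\begin{equation}
-Q\geq t\left(0.4t^2-1.5t+29\right)+239>0 .
\end{equation}
Now let $z>0$, so that $m^2<a$ and $mz=1-m^2/a<1$. With
$\rho=-dm/dz=am^2/(a+m^2)$, we have
\begin{equation}
\frac{d}{dz}\frac Qz=H(z)-24(2c-1)\rho-6c\,\frac{m\rho}{a},\qquad
H(z)=2z-12+\frac{432\alpha_M}{z^2},
\label{slope}
\end{equation}
and $m\rho/a<m/2$. In case (i), we use $\rho<m^2<1/z^2$ and
$9/z\leq1+81/(4z^2)$. The derivative (\ref{slope}) then exceeds
\begin{equation}
H(z)-\frac{120}{z^2}-\frac9z\;\geq\;2z+\frac{99}{z^2}-13
\;\geq\;3\,(99)^{1/3}-13\;>\;0 .
\end{equation}
In case (ii), the terms subtracted from $H$ add up to at most $192\rho+13.5m$.
For $z\leq4$, this is below $9.4$, because $\rho<1/32$ and $m<1/4$, while
$H>10.9$. For $z\geq4$, it is below $5.5$, because $m<0.155$ and $\rho<0.0174$,
while $H>6.6$. This completes the proof.

As $a\to0$, the solution approaches the only real zero $z=6.373$ of the cubic
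formed by the first four terms of (\ref{Q}). The variational mass is then
\begin{equation}
m^2=a\left[1-6.373\sqrt a+{\cal O}(a)\right].
\end{equation}
This zero is simple. Terms of weight 7 and higher change $Q$ only by order
$\sqrt a$, up to logarithms, so at weak coupling the solution survives their
inclusion. Between this point and $m^2=a$, the derivative (\ref{gap3}) is of
order $a^2$, and the interval has length of order $a^{3/2}$. The variational
free energy therefore agrees with (\ref{weak}) through order $g^6$. The same is
true for the prescription $m^2=a(1+ca)$ used in Ref.~\cite{ASS}.

In Table~\ref{table}, we evaluate the successive approximations for $N_c=3$ and
$\mu=2\pi T$. With the mass prescription of Ref.~\cite{ASS}, the three-loop
correction to ${\cal F}/{\cal F}_{\rm ideal}$ is $-0.07$ near $4T_c$ and
$-0.16$ near $2T_c$. The four-loop corrections there are $+0.006\pm0.016$ and
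$-0.02\pm0.03$, so the large three-loop shift is not repeated. This does not
establish convergence. For this value of $\mu$, the coefficient of $a^3$ in
(\ref{weak}) happens to vanish near $a=0.042$. The dependence on $\mu$ also
remains strong: near $4T_c$, the four-loop result ranges from about 0.7 to
about 0.9 as $\mu$ goes from $\pi T$ to $4\pi T$. The two mass prescriptions
differ by about 1\% or less above $16T_c$, and by 7\% near $2T_c$.

\begin{table}[ht]
\caption{The ratio ${\cal F}/{\cal F}_{\rm ideal}$ for $N_c=3$ and
$\mu=2\pi T$, from Eq.~(5) of Ref.~\cite{ASS} and from (\ref{three}) and
(\ref{four}) with $q_c=-3591$. The last column is the error in the four-loop
entries due to $q_c$. The temperatures are approximate, and use the two-loop
coupling of Ref.~\cite{ABS} with $T_c=1.26\Lambda_{\overline{\rm MS}}$
\cite{lattice}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
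 & & \multicolumn{3}{c}{$m^2=a(1+ca)$} & \multicolumn{2}{c}{variational} & \\
$\alpha_s/\pi$ & $T/T_c$ & 2 loops & 3 loops & 4 loops & $m/\sqrt a$ & 4 loops
& error\\
\hline
0.02 & 290 & 0.951 & 0.954 & 0.961 & 0.64 & 0.963 & 0.002\\
0.03 & 16  & 0.937 & 0.918 & 0.929 & 0.59 & 0.938 & 0.007\\
0.04 & 4.1 & 0.934 & 0.863 & 0.869 & 0.54 & 0.893 & 0.016\\
0.05 & 1.8 & 0.944 & 0.782 & 0.762 & 0.51 & 0.815 & 0.031
\end{tabular}
\end{ruledtabular}
\end{table}

We have extended HTL perturbation theory for the free energy of a gluon plasma
to four loops, the first order at which the scales $T$, $gT$, and $g^2T$ all
contribute. Its error at weak coupling is reduced from order $g^6$ to order
$g^7$, up to logarithms, and the mass parameter can again be fixed
variationally. The coefficient $q_c$ is an input, and we have not added a term
to the weak-coupling series itself. Like the two- and three-loop results, ours
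relies on the mass expansion. Its terms of weight 7 would require the $G^2M^4$
and $G^4M^2$ terms in $m_E^2$, the second of which is a two-loop HTL
calculation. We expect the method to apply also to QCD with quarks, once the
$g^6$ term is known in that case.

\end{document}
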